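\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\tH}{\widetilde H}

\begin{document}
\title[A locally connected Warsaw sphere]{On finite-dimensional Peano continua with trivial homotopy groups and nontrivial shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Peano continuum $\Omega$ such that:
(i) $\Omega$ is finite-dimensional;
(ii) all homotopy groups of $\Omega$ vanish; and
(iii) $\Omega$ has the shape of the sphere $S^8$.
Thus $\Omega$ is acyclic in singular homology but not in \v{C}ech cohomology, and a weak homotopy equivalence of finite-dimensional Peano continua need not be a shape equivalence. We also prove that the tenfold suspension of every finite-dimensional continuum has the shape of a finite-dimensional Peano continuum with trivial homotopy groups.
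\end{abstract}
\maketitle

\section{Introduction}

By Whitehead's theorem, a polyhedron is contractible as soon as it is \emph{weakly contractible}, that is, as soon as its homotopy groups vanish. The Warsaw circle shows how badly this fails for compacta: it is weakly contractible and yet has the shape of $S^1$. Its essential cycle is hidden at points where the space is not locally connected. Can a cycle be hidden in the same way in a Peano continuum?

Karimov and Repov\v{s} \cite{KR} constructed a weakly contractible Peano continuum of nontrivial shape. It is infinite-dimensional and \v{C}ech acyclic, and its shape is detected by $K$-theory. They asked whether a finite-dimensional weakly contractible Peano continuum can be noncontractible \cite[Problem 5.1]{KR}. A three-dimensional example was recently given in \cite{A}. That example is approximated by retractions onto contractible polyhedra, so its shape is trivial.

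We shall show that the phenomenon of the Warsaw circle itself is compatible with both local connectedness and finite dimension: \emph{there is a weakly contractible Peano continuum of dimension at most $15$ with the shape of $S^8$} (Theorems \ref{main} and \ref{exist}). It follows that, after ten suspensions, the shape of every finite-dimensional continuum occurs in this way (Corollary \ref{cor}). We know of no earlier Peano continuum, of any dimension, that is acyclic in singular homology but not in \v{C}ech cohomology.

As in \cite{KR}, the example is the one-point compactification of an infinite mapping cylinder. The terms of the inverse sequence are built from families of simplicial complexes over a one-dimensional continuum. The singular homology of such a family has a part carried by points of the base and a part carried by germs of arcs. We take the fibrewise join of a family that is acyclic over every point, and contains a Warsaw circle, with a family that is acyclic over every germ, and contains $S^4$.

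The second family is the difficult one. Making it acyclic requires cells along uncountably many paths. Restoring local connectedness by adding small arcs, a familiar device (cf.\ \cite{CM}), creates new paths, which need new cells. We resolve this circularity by a fixed point argument in Section 3. In Section 4 we select the cells so that their dimension stays bounded.

\section{Preliminaries}

Compacta are metrizable, $\Sigma$ is the unreduced suspension, and $\NN$ is the Baire space. For shape theory see \cite{MS}. Simplicial chain complexes are augmented by the empty simplex in degree $-1$. A complex is \emph{coloured} if its vertices have colours and adjacent vertices have different colours.

We need two facts from descriptive set theory \cite[13.7, 15.1, 18.10]{Ke}.
\begin{enumerate}
\item[(B1)] Given a Borel map from a standard Borel space $E$ to a Polish space, $E$ is Borel isomorphic to a closed subset of $\NN$ on which the map is continuous.
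\item[(B2)] A Borel relation with countable sections has a Borel domain and a Borel selector (Lusin--Novikov).
\end{enumerate}

A one-dimensional Peano continuum $H$ has a generalized universal covering $p\colon\tH\to H$, where $\tH$ is an $\mathbb R$-tree \cite{FZ}. The group $G=\pi_1(H)$ acts freely on $\tH$, and its orbits are the fibres of $p$. A map of a simplex into $H$ lifts uniquely once the lift of one point is given. A \emph{subtree} is an arcwise connected subset of $\tH$; subtrees are contractible. A path in $H$ is \emph{reduced} if its lifts are injective. Since $G$ embeds in the first shape group \cite{EK}, the null-homotopic loops form a closed set. Hence the reduced paths form a $G_\delta$ set.

Arcs are nondegenerate, and a \emph{germ} is the germ of an arc of $\tH$ at one of its endpoints. Let $\Lambda$ be the ring of finite integer combinations of characteristic functions $1_u$ of arcs $u\subset\tH$, modulo functions of finite support. For a subtree $S$, let $\Lambda_S$ be the ideal spanned by the arcs in $S$. An element of $\Lambda$ has a value at every germ, and the following holds.
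\begin{enumerate}
\item[(L)] A $\Lambda$-linear complex of direct sums of ideals $\Lambda_S$ is exact if it is exact at every germ.
\end{enumerate}
Indeed, a cycle is supported on finitely many arcs and bounds near every germ. By compactness its support can be cut into finitely many arcs on each of which it bounds.

\begin{lem}\label{comp}
Let $S$ be a Polish space with $\dim S\le1$, together with a map to a compactum. Then the map extends over a metrizable compactification of dimension at most $1$ in which every path meeting the remainder is constant.
\end{lem}

\begin{proof}
Countably many bounded continuous functions on $S$ always extend over some metrizable compactification of dimension at most $1$ \cite[1.7.C]{En}. Let $S_0$ be one over which the given map extends. Given $S_n$, choose countably many compact subsets $A$ of its $\sigma$-compact remainder so that each point of the remainder lies in arbitrarily small ones. Choose $S_{n+1}$ so that the inclusion $S\to S_n$ and all the functions $\sin(1/\operatorname{dist}(\cdot,A))$ extend.

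The image in $S_n$ of a path in $S_{n+1}$ cannot meet both $A$ and its complement, since the corresponding function would be discontinuous along the path. So this image is constant if it meets the remainder. The bonding maps send remainders to remainders, hence $\varprojlim S_n$ is as required.
\end{proof}

A \emph{type of degree $j$}, where $0\le j\le4$, consists of a finite complex $A$ of dimension at most $4$ coloured by $0,\dots,5$, a full subcomplex $B$, and a decomposition of graded groups
\begin{equation}\label{type}
C_*(A,B)=\Z a\oplus U'\oplus\partial U'\oplus V'.
\end{equation}
Here $a\ne0$ has degree $j$, the map $\partial$ is injective on $U'$, and $V'$ has a given basis lying in degrees at most $3$. There are countably many types.

\begin{lem}\label{types}
Let $B$ be a finite complex of dimension at most $3$ coloured by $0,\dots,5$, and let $\zeta$ be an $m$-cycle in $B$, $-1\le m\le3$. There is a type $(A,B)$ of degree $m+1$ in which $a$ is the image of a chain $\hat a\in C_{m+1}(A)$ with $\partial\hat a=\zeta$.
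\end{lem}

\begin{proof}
Coning off the $2$-skeleton of $B$ gives a $2$-connected complex, in which the class of $\zeta$ is spherical, and is zero unless $m=3$. Attach an $(m+1)$-cell along this class, using a simplicial mapping cylinder and a cone. For $m=-1$, add a point. We get a simplicial pair $(A,B)$ of relative dimension at most $\max(3,m+1)$, and a chain $\hat a$ with boundary $\zeta$ which covers the new cell once.

Next we arrange the colouring (cf.\ \cite[Theorem 3.1]{IKN}). We claim that a finite complex $D$ of dimension at most $d$, coloured from a set of at least $d+2$ colours, is full in a finite contractible complex of dimension at most $d+1$ coloured from the same set. This is clear for $d=-1$. In general fix a colour. For each vertex $v$ of that colour, enlarge its link by induction to a contractible complex $D_v$ avoiding that colour, and add $v*D_v$. The result deforms onto its subcomplex spanned by the other colours. Cone off this subcomplex by a new vertex of the fixed colour. This proves the claim.

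Now replace the simplices of $A\setminus B$, in order of dimension, by such contractible enlargements of their already replaced boundaries. This makes $A$ coloured and $B$ full. It preserves the dimension bound and the homotopy type relative to $B$.

The relative chain $a$ is primitive. If $m<3$, take $U'=0$ and let $V'$ be a complement of $\Z a$. If $m=3$, then $\Z a$ is the group of relative $4$-cycles; let $U'$ be a complement of it in degree $4$. As $H_3(A,B)$ is free, $\partial U'$ is a direct summand, which gives \eqref{type}.
\end{proof}

For Peano continua $M_0\supset M_1\supset\cdots$, write $\Sigma M_0$ as a quotient of $M_0\times[0,\infty]$ and put
$$\Omega(M_\bullet)=\{[x,t]\in\Sigma M_0 : x\in M_k\text{ whenever }t>k\}.$$
This is the compactified mapping cylinder used in \cite{KR}.

\begin{lem}\label{tel}
The space $\Omega=\Omega(M_\bullet)$ is a Peano continuum with the shape of $\Sigma\bigcap_kM_k$. If there are weakly contractible compacta $M'_k$ with $M_{k+1}\subset M'_k\subset M_k$, then $\Omega$ is weakly contractible.
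\end{lem}

\begin{proof}
Away from the vertex $\infty$, the space $\Omega$ is a locally finite union of Peano continua. The neighbourhoods $\{t\ge n\}$ of $\infty$ are connected. So $\Omega$ is a Peano continuum. Let $\Omega_k$ be defined by the conditions involving $M_0,\dots,M_k$ only. Its part $\{t\le k+1\}$ is contractible, so $\Sigma M_k\subset\Omega_k$ is a homotopy equivalence. The shape assertion follows by passing to the intersections.

Decreasing $t$ by $1$, and stopping at $0$, deforms $\Omega$ into $\Omega'=\Omega(M'_\bullet)$. Each tail $\{n\le t<\infty\}$ of $\Omega'$ deforms to its bottom slice, so it is weakly contractible. Given $f\colon S^d\to\Omega'$, triangulate $S^d\setminus f^{-1}(\infty)$ so that $t\circ f$ varies by less than $1$ on each simplex. Fix $x_0\in\bigcap M_k$. By induction on skeleta, deform $f$ on this open set to $[x_0,t\circ f]$, keeping each simplex in the smallest tail containing its image. The homotopy extends continuously by the constant $\infty$, and it ends in a map into an arc.
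\end{proof}

\section{The construction of the example and the proof of the main result}

\subsection*{Families}
A \emph{family} $Y$ consists of a \emph{base} space $Y_\emptyset$, spaces $Y_0,\dots,Y_7$ mapping to the base, and two coloured complexes $X_h$ and $R_h$ for every point $h$ of the base. The vertices of $X_h$ are the points of $Y_0,\dots,Y_5$ over $h$, and $\dim X_h\le4$. The vertices of $R_h$ are the points of $Y_6,Y_7$ over $h$.

For a nonempty set $\sigma$ of colours, let $Y_\sigma\subset\prod_{v\in\sigma}Y_v$ be the space of simplices of the joins $X_h*R_h$ with colour set $\sigma$. The family is \emph{compact} if all $Y_\sigma$, including the base, are compacta. In that case the union $|Y|$ of these joins is a compact subspace of $Y_0*\cdots*Y_7$. Let $M(Y)$ be the mapping cone of the projection $|Y|\to Y_\emptyset$.

Let $Y^\infty$ be the following compact family over a single point $\theta$. The complex $X_\theta$ is the boundary of a $5$-simplex. The vertices of $R_\theta$ form two convergent sequences $a_n\to a$ and $b_n\to b$, of colours $6$ and $7$. Its edges are
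$$ab,\qquad a_0b,\qquad a_nb_n,\qquad a_{n+1}b_n\qquad(n\ge0).$$
As an abstract complex $R_\theta$ is a ray, whereas its compact realization is a Warsaw circle $W$. Thus $M(Y^\infty)=\Sigma(S^4*W)$ has the shape of $S^7$.

We need ambient families $Q^0\supset Q^1\supset\cdots$ with intersection $Y^\infty$. Let $I^0$ be a countable product of Hilbert cubes, and let $I^k$ be the subset where the first $k$ factors equal $0$. For $v\le5$, let $J_v^k$ be a point. For $v=6,7$, embed $Y_v^\infty$ in $\mathbb R$ and let $J^k_v$ be its closed $2^{-k}$-neighbourhood. The base of $Q^k$ is $I^k$, and $Q_v^k=J_v^k\times I^k\times I^k$ maps to it by the last coordinate. In $X_h$, any at most five vertices of distinct colours span a simplex. In $R_h$, two vertices span an edge if their first coordinates lie in the same components of $J_6^k,J_7^k$ as the ends of an edge of $W$.

\subsection*{Blocks}
Fix $k\ge0$. We shall enlarge $Q^{k+1}$ by blocks and ladders, which form the \emph{$k$-th layer}. Put $S^0=Q^{k+1}$. A \emph{datum} in the family $S^n$ consists of:
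\begin{itemize}
\item a type $(A,B)$ and a path $\omega$ in the base;
\item a lift of $\omega$, of the appropriate colour, for each vertex of $B$, such that simplices of $B$ give simplices at all times;
\item a finite list of further paths in the spaces $S_\sigma^n$, called the \emph{ballast}.
\end{itemize}
The ballast does not affect the attaching map. It will only help to decide whether a block is kept.

The data form a Polish space. By (B1) it is a continuous bijective image of a closed set $P_0\subset\NN$. A \emph{parameter} is a point of $P_0\times\NN\times\NN$, and its last two coordinates are its \emph{codes}. For each parameter $\pi$ and each $t\in[0,1]$, attach a copy of $A$ along $B$ to $X_{\omega(t)}$. The new vertices form clopen sets, topologized by $(\pi,t)$. This defines $S^{n+1}$. The simplices coming from $A\setminus B$ for a fixed $\pi$ and all $t$ form a \emph{block} of \emph{generation} $n$. Its \emph{degree} is that of its type.

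For each colour, compactify the space of all new vertices by Lemma \ref{comp}, so that the projection to the base extends. Let $T^k$ be the closure of the union of all blocks in the products of the vertex spaces. Then $Q^{k+1}\sqcup T^k$ is a compact family.

Since $B$ is full in $A$, each simplex of a block has a vertex recording $(\pi,t)$. Consequently, if a limit of simplices of blocks has no vertex in the remainder, then it belongs to a block, and the parameters converge to the parameter of that block.

\subsection*{Ladders}
Let $D$ be the dendrite obtained from the infinite rooted binary tree by adding its Cantor set of ends. Let $\sigma$ meet both $\{0,\dots,5\}$ and $\{6,7\}$. Divide $(Q^{k+1}\sqcup T^k)_\sigma$ into finitely many clopen parts, according to the components of $J_6^{k+1},J_7^{k+1}$ involved. Map the ends of a copy of $D$ continuously onto each nonempty part.

By means of the coordinates of this map, attach one copy of $D$ to the base and one to the vertex space of each colour in $\sigma$. Over a point of $D$ which is not an end, let the new vertices span a simplex. We call this a \emph{ladder}.

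The resulting compact family embeds in $Q^k$ relative to $Q^{k+1}$. Indeed, the old coordinates extend by Tietze's theorem, with each ladder staying in its components of the $J_v^{k+1}$. The additional Hilbert cube factors can then be used to embed the quotients by the spaces of $Q^{k+1}$. We fix such an embedding.

\subsection*{Towers}
Let $C$ be a closed set of parameters, that is, a closed subset of each parameter space. For a compact subfamily $Y\subset Q^{k+1}$, add to $Y$, generation by generation, each block of layer $k$ whose parameter is in $C$ and whose datum lies in the family obtained so far. Let $Z_k(Y)$ be the closure of the result. Obtain $\Phi_k(Y)$ by adding, in each ladder of layer $k$, the rays from the root to those ends which land in $Z_k(Y)$.

The operations $\Phi_k$ are monotone. By Tarski's fixed point theorem \cite{Ta}, there is a largest sequence of compact families with
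$$Y^\infty\subset Y^k\subset Q^k,\qquad Y^k=\Phi_k(Y^{k+1})\qquad(k\ge0).$$
We call it the \emph{tower} of $C$. It decreases when $C$ decreases. Put $H^k=Y^k_\emptyset$ and $Z^k=Z_k(Y^{k+1})$. Then $Y^{k+1}\subset Z^k\subset Y^k$, the base of $Z^k$ is $H^{k+1}$, and $\bigcap Y^k=Y^\infty$.

By induction on generations, the parameters of the added blocks form closed sets. The remark on limits of blocks therefore gives:
\begin{enumerate}
\item[(T)] A block of layer $k$ lies in the tower if its parameter is in $C$ and its datum lies in $Z^k$. Otherwise it is disjoint from the tower.
\end{enumerate}

\begin{lem}\label{peano}
In every tower, $H^k$ is a one-dimensional Peano continuum, $M(Y^k)$ is a Peano continuum of dimension at most $14$, and all the abstract complexes $R_h$ are acyclic.
\end{lem}

\begin{proof}
Each point $h\ne\theta$ of the base is an inner point of a ladder, so $R_h$ is a simplex and $X_h\ne\emptyset$. Hence every simplex of $Z^k$, including the empty simplex over a point of the base, is a face of one on which a ladder lands. Thus each $Y^k_\sigma$ is a finite union of continuous images of dendrites. It follows that $H^k$ and $M(Y^k)$ are locally connected. Every component of $H^k$ meets $H^{k+1}$, hence all $H^j$, and so contains $\theta$. Both spaces are therefore connected.

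By the countable sum theorem, the base and the vertex spaces have dimension at most $1$. A simplex has at most seven vertices, so $\dim|Y^k|\le7+6$.
\end{proof}

Let $H$ be the base $H^0$ of the tower of all parameters. The symbols $\tH$, $p$, $G$, $\Lambda$ will refer to this $H$. A datum is \emph{proper} if it lies in this largest tower, its path $\omega$ is reduced, and distinct vertices of $B$ have distinct lifts. This is a Borel condition. By (B1), there is a closed set $C_{-1}$ of parameters in which only proper data occur, each with exactly one first code and with every second code. \emph{From now on $C\subset C_{-1}$.}

Let $w\subset\tH$ be an arc over $H^0$. Its \emph{level} is the largest $j$ with $p(w)\subset H^j$. The lifts of $p|_w$ to the spaces $Y^0_\sigma$, $\sigma\subset\{0,\dots,5\}$, form a coloured complex $K_w$. A lift is \emph{wild} if it lies in $Y^j$, where $j$ is the level of $w$. In particular the empty simplex is wild.

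\begin{lem}\label{lift}
\begin{enumerate}
\item[(a)] A path in $Y^0_\sigma$ which projects to a null-homotopic loop is closed. Hence two lifts of a path which agree at one time coincide.
\item[(b)] If $w$ has level $j$, then a simplex of $K_w$ which is not wild runs along a single simplex of $A\setminus B$ in a block of layer less than $j$. The wild simplices are exactly the faces of one, possibly empty, simplex $\Delta_w$.
\item[(c)] If $p(w)$ lies in the base of a smaller tower, then $\Delta_w$ lies in that tower.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to treat a path $\alpha$ in a vertex space $Y^k_v$. The projection of this space is injective over $H^k\setminus H^{k+1}$, so we may assume that $\alpha$ starts over $H^{k+1}$. Lift its projection to a loop $\beta$ in $\tH$. Let $S$ be the path component of $p^{-1}(H^{k+1})$ containing $\beta(0)$; it is a closed subtree.

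On a maximal interval $(s,t)$ where $\beta$ is outside $S$, the loop leaves and returns through one point $x$ of $S$. Both ends of this excursion traverse a common arc issuing from $x$. That arc contains points over $H^k\setminus H^{k+1}$ arbitrarily near $x$. Injectivity over these points and continuity give $\alpha(s)=\alpha(t)$.

Replace all these excursions by constants. We obtain a path in $Z^k_v$ with the same endpoints and with null-homotopic projection. If it lies in $T^k$, it is constant or lies in a vertex arc of a block. It is then closed, because the path of the block is reduced. Otherwise it lies in $Y_v^{k+1}$ and we repeat the argument. If this never stops, the endpoints lie in one component of every $Y^j_v$, hence in one component of the totally disconnected space $Y_v^\infty$. So they coincide.

(b) The part of $Y^0_\sigma$ over $H^j$ is the disjoint union of the compacta $Y_\sigma^j$ and $Y^0_\sigma\cap T^i$, $i<j$. The vertices of a lift of $w$ are nonconstant paths, so they avoid the remainders. Also, by (a), the attaching map of a block is injective at all times. This gives the first assertion.

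Some point of $w$ lies over $H^j\setminus H^{j+1}$. There the wild vertices span a face of the ladder simplex, and by (a) there is at most one of each colour. It remains to show that vertex lifts which span a simplex somewhere on $w$ do so everywhere.

Otherwise there is a subarc $u$, of level $i$ say, on which they span a simplex only at one endpoint. If this simplex is in $Y^i$, the vertex lifts stay in $Y^i$ along $u$. They then span a simplex on the nonempty open part of $u$ over $H^i\setminus H^{i+1}$, a contradiction. If it is not in $Y^i$, it belongs to a block of layer less than $i$. One of its vertices is then new in that block, and stays in its vertex arc along $u$. So the block extends the simplex along $u$, and (a) again gives a contradiction.

(c) A wild lift belongs to the smaller tower at all points over $H^j\setminus H^{j+1}$, since a ladder is present exactly where its base is. If the lift does not belong to that tower everywhere, choose a subarc $u$ on which it does so at just one endpoint. By the preceding observation, its restriction to $u$ is not wild. So the restriction lies in a block, contrary to (T).
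\end{proof}

For an arc $w$ over $H^{k+1}$, let $K_w^k\subset K_w$ consist of the lifts in $Z^k$. Call the tower \emph{admissible} if, for every $k$ and every germ $g$ over $H^{k+1}$, the complex
$$K^k_g=\varinjlim K_w^k$$
is acyclic. The limit is taken over the arcs $w$ representing $g$, as they shrink. We prove in Section 4 that admissible towers exist.

\begin{thm}\label{main}
For an admissible tower, the space $\Omega=\Omega(M(Y^\bullet))$ has the following properties:
\begin{enumerate}
\item[(i)] $\Omega$ is a Peano continuum of dimension at most $15$;
\item[(ii)] $\pi_n(\Omega)=0$ for all $n\ge0$; and
\item[(iii)] $\Omega$ has the shape of $S^8$.
\end{enumerate}
In particular, $\check H^8(\Omega;\Z)\cong\Z$, the space $\Omega$ maps essentially onto $S^8$, and no suspension of $\Omega$ is contractible.
\end{thm}

\begin{proof}
We have $\bigcap M(Y^k)=M(Y^\infty)$. By Lemmas \ref{tel} and \ref{peano}, it suffices to prove that each $M(Z^k)$ is weakly contractible. Let $S$ be a path component of $p^{-1}(H^{k+1})$ and put
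$$\widetilde Z=|Z^k|\times_{H^{k+1}}S.$$
We first show that $\widetilde Z$ is acyclic.

Call the path components of the spaces $Z^k_\sigma\times_{H^{k+1}}S$ \emph{sheets}. By Lemma \ref{lift}(a), a sheet $s$ projects injectively onto a subtree $|s|$. Its compact subsets therefore embed in $\tH$. Hence every arc in $|s|$ lifts to $s$. Moreover $s$ is acyclic, since a singular cycle lies in a Peano subcontinuum of $s$.

Cover $\widetilde Z$ by the eight open sets on which a given barycentric coordinate is positive. The intersection indexed by $\sigma$ deforms to $Z^k_\sigma\times_{H^{k+1}}S$. By the Mayer--Vietoris spectral sequence, the reduced homology of $\widetilde Z$ is the homology of the complex $\bigoplus_s\Z$ generated by all sheets, with $S$ itself in degree $-1$.

Orienting arcs away from a fixed point identifies $\Lambda_{|s|}$ with the kernel of the augmentation of the free abelian group $\Z[|s|]$. So there is an exact sequence of complexes
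$$0\longrightarrow\bigoplus_s\Lambda_{|s|}\longrightarrow\bigoplus_s\Z[|s|]\longrightarrow\bigoplus_s\Z\longrightarrow0.$$
The middle complex is the direct sum, over $x\in S$, of the chain complexes of the fibres $X_{p(x)}*R_{p(x)}$ of $Z^k$. It is acyclic because each $R_h$ is. At a germ $g$, the left complex is the tensor product of $C_*(K_g^k)$ with the free complex of lifts of $g$ in colours $6$ and $7$. So it is acyclic by admissibility and (L). Thus $\widetilde Z$ is acyclic.

The singular complexes of $\widetilde Z$ and $S$ are free over the stabilizer of $S$ in $G$. Their quotients are the singular complexes of $|Z^k|$ and $H^{k+1}$. Hence $|Z^k|\to H^{k+1}$ is a homology equivalence. Since $\widetilde Z$ is path connected, $|Z^k|$ is path connected and this map is onto on fundamental groups. Its mapping cone is therefore acyclic and simply connected, and the Hurewicz theorem applies.
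\end{proof}

\begin{cor}\label{cor}
Every sphere $S^n$ with $n\ge8$, and the suspension $\Sigma^{10}A$ of every finite-dimensional continuum $A$, has the shape of a weakly contractible finite-dimensional Peano continuum.
\end{cor}

\begin{proof}
For spheres, suspend $\Omega$. In general, write $A$ as the intersection of a decreasing sequence of connected compact polyhedra $A_k$ in a Euclidean space. The join $\Omega*\Omega(A_\bullet)$ is a finite-dimensional Peano continuum. It is simply connected and acyclic, and it has the shape of $S^8*\Sigma A=\Sigma^{10}A$.
\end{proof}

\section{The existence of admissible towers}

\begin{thm}\label{exist}
There is a closed set $C\subset C_{-1}$ whose tower is admissible.
\end{thm}

We shall construct a complex whose homology maps onto that of the complexes $K_g^k$. After cancellation it has one generator for each block, and further generators only in degrees at most $3$. We then keep exactly those blocks which cancel the further generators.

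All modules below are direct sums of modules $\Lambda_u\xi$. Here $\xi$ runs over a free $G$-set of generators, and the arc $u$ is the \emph{support} of $\xi$. All maps are $\Lambda$-linear and $G$-equivariant. Thus we may make choices on one generator of each orbit. Note that $G$ acts freely on arcs, since an element preserving an arc fixes a point.

Our choices must also be Borel. A $G$-orbit of arcs is a reduced path up to reparametrization and reversal. Normalize it by Morse's $\mu$-length parametrization \cite{Mo}, and choose its direction by a Borel linear order. Every generator, chain and datum below is described, up to $G$, by finitely many paths, real numbers and integers. So their orbits form standard Borel spaces. Each choice will be made from a countable set specified by a Borel condition, and is therefore Borel by (B2). For example, an arc has at most one wild vertex of each colour, so $\Delta_w$ depends on $w$ in a Borel way.

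\subsection*{A resolution of arcs}
Choose distinct points $h_1,h_2,\dots$ dense in the open edges of the ladders in $H$. For each $n$, choose disjoint closed intervals in these edges around $h_1,\dots,h_n$, so that the intervals around each $h_i$ decrease to $h_i$. Their lifts to $\tH$ are the \emph{$n$-marks}, and the lifts of the $h_i$ are their \emph{centres}.

The $n$-marks are disjoint, and an arc contains only finitely many of them. An arc of level $j$ runs along part of an edge of $H^j\setminus H^{j+1}$, so it contains an $n$-mark for all large $n$. For fixed $n$, the arcs containing an $n$-mark have bounded level.

\begin{lem}\label{res}
There is a complex $N$ in degrees $0,\dots,4$, with an augmentation $\varepsilon\colon N\to\Lambda$, having the following properties.
\begin{enumerate}
\item[(a)] Each generator $\nu$ has a \emph{time} $n(\nu)\ge1$ and a \emph{hull} $w(\nu)$, which is an arc containing its support.
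\item[(b)] For every arc $w$, the generators of time at most $n$ with hull in $w$ span a subcomplex $N_n(w)$.
\item[(c)] $N_n(w)$ is zero if $w$ contains no $n$-mark, and otherwise is a resolution of $\Lambda_w$.
\item[(d)] These resolutions have contractions which are Borel in $w$. So do the quotients $N_n(w)/N_{n-1}(w)$ when $N_{n-1}(w)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
An \emph{$n$-segment} is an arc which begins and ends with distinct $n$-marks and contains no others. Its support is the subarc between their centres. An \emph{$n$-spoke} from $x$ is an arc starting at $x$ which ends with an $n$-mark and contains no other. Its support is the subarc from $x$ to the centre. In both cases the hull is the whole arc. Let $F_n$ be generated by the $n$-segments and $n$-spokes, and let $\varepsilon$ send a generator to the characteristic function of its support.

Let $F_n'$ be generated by the unordered pairs $\{\alpha,\beta\}$ of $n$-spokes leaving one point in different directions. Their hulls and supports are the unions of those of $\alpha$ and $\beta$. Define $F_n'\to F_n$ by
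$$\{\alpha,\beta\}\longmapsto\alpha+\beta-(\text{the sum of the $n$-segments in }\alpha\cup\beta).$$
Define $F_n\to F_{n+1}$ by cutting the support of a generator at the centres of the $(n+1)$-marks in its hull. Thus a segment becomes a sum of segments, and a spoke $\alpha$ becomes a spoke $\alpha'$ plus segments. Define $F'_n\to F'_{n+1}$ by $\{\alpha,\beta\}\mapsto\{\alpha',\beta'\}$. These maps commute and do not enlarge hulls.

For the generators with hull in a given arc $w$, the sequence
\begin{equation}\label{ex}
0\to\varinjlim F'_n(w)\to\varinjlim F_n(w)\to\Lambda_w\to0
\end{equation}
is exact. To see this, evaluate at a germ of $w$ at a point $x$. Spokes from other points eventually shrink away from $x$. If $x$ is an endpoint of $w$, the left term is zero and the middle term is $\Z$, generated by the spoke from $x$. If $x$ is interior, the middle term is $\Z^2$, generated by a spoke and a segment. The left term is then $\Z$ and maps to their difference. Now apply (L).

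Let $F$ be the mapping cone of the map between the algebraic mapping telescopes of $(F'_n)$ and $(F_n)$. It lies in degrees $0,1,2$, and by \eqref{ex} its subcomplex $F(w)$ resolves $\Lambda_w$.

Let $L_n$ be the unaugmented integral chain complex of the graph whose vertices are the $n$-marks and whose edges are the $n$-segments. Subdivision gives maps $L_n\to L_{n+1}$. Let $L$ be their telescope. Give time $n$ to the generators of $L_n$ and to those joining $L_{n-1}$ to $L_n$. The hull of a generator is the underlying mark or segment. The part of $L$ with time at most $n$ and hull in $w$ is zero if $w$ contains no $n$-mark. Otherwise it is equivalent to the chain complex of a finite path, so it resolves $\Z$.

Let $N\subset F\otimes L$ be generated by the pairs whose hulls lie in a common arc. The hull of a pair is the smallest such arc, its support comes from $F$, and its time comes from $L$. Then (a)--(c) hold.

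For (d), fix finitely many points of $w$, including its endpoints. Allow spokes to start, and coefficients to jump, only at these points and at centres. The same argument proves exactness for the resulting countable complexes. So a filling of a cycle can be chosen from a countable set determined by the cycle, and (B2) makes the choice Borel. A contraction is now defined on generators, degree by degree, multiplying each filling by the characteristic function of the support of the generator.
\end{proof}

For each arc $w$, let $n(w)$ be the first $n$ for which $w$ contains an $n$-mark. Fix a Borel choice of $e_w\in N_{n(w)}(w)$ of degree $0$ with $\varepsilon(e_w)=1_w$.

\subsection*{The complex of a tower}
Let $\X^k$ be generated by the symbols $\nu\otimes s$, where $w(\nu)$ lies over $H^{k+1}$ and $s$ is a possibly empty simplex of $K^k_{w(\nu)}$. The support is that of $\nu$. The differential is that of a tensor product, with lifts restricted to smaller hulls. Write $\X=\X^0$.

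\emph{If all $\X^k$ are acyclic, the tower is admissible.} Indeed, a cycle of $K^k_g$ is represented by a cycle $\zeta$ of some $K_w^k$. Then $e_w\otimes\zeta$ bounds in $\X^k$. Applying $\varepsilon$ and evaluating at $g$ shows that $\zeta$ bounds in $K^k_g$.

A \emph{placed block} $y$ is a block of the tower together with a lift $u_y\subset\tH$ of its reduced path. By Lemma \ref{lift}(b), the generators of $\X$ are partitioned into \emph{pieces} of two kinds. We give each piece a rank.
\begin{itemize}
\item For each $\nu$, one piece consists of the $\nu\otimes s$ with $s$ a face of $\Delta_{w(\nu)}$. Its rank is $(n(\nu),-2j,\deg\nu)$, where $j$ is the level of $w(\nu)$.
\item For each placed block $y$ and each $n\ge n(u_y)$, one piece consists of the $\nu\otimes s$ of time $n$ with $s$ in $y$. Its rank is $(n,-2l-1,i)$, where $l$ is the layer and $i$ the generation of $y$.
\end{itemize}
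Order the ranks lexicographically. At a fixed time the levels and layers are bounded, so this is a well-order.

The boundary of a generator lies in its own piece and in pieces of smaller rank. Indeed, a wild lift of level $j$ restricts either to a wild lift of level at least $j$, or to a lift in a block of layer at least $j$. A face of a block of layer $l$ lies in that block, in an earlier generation of layer $l$, or in $Y^{l+1}$. Let $\partial_0$ be the part of the differential which stays within pieces.

We claim that there is a Borel decomposition, respecting the pieces,
\begin{equation}\label{dec}
\X=U\oplus\partial_0U\oplus V\oplus\bigoplus_y\Lambda_{u_y}t_y.
\end{equation}
Here $\partial_0$ is injective on $U$, the element $t_y$ has the degree of $y$, and $V$ is a sum of modules $\Lambda_u\rho$ \emph{in degrees at most $3$}.

To see this, note that a complex with a contraction $\kappa$ has the form $U\oplus\partial_0U$, with $U$ the image of $\kappa\partial_0$. A piece of the first kind with $\Delta_{w(\nu)}$ nonempty is contracted by coning to the vertex of least colour. If $\Delta_{w(\nu)}$ is empty, the piece has one generator, of degree $\deg\nu-1\le3$, which we put into $V$.

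A piece of the second kind is
$$\big(N_n(u_y)/N_{n-1}(u_y)\big)\otimes C_*(A,B).$$
It is contractible for $n>n(u_y)$. For $n=n(u_y)$ it is the sum of a contractible complex and $\Lambda e_{u_y}\otimes C_*(A,B)$. Decompose the latter by \eqref{type} and put $t_y=e_{u_y}\otimes a$. This proves the claim.

By (T) and Lemma \ref{lift}(c), each complex $\X^k$ of this or any smaller tower is a sum of whole pieces. So it inherits \eqref{dec}.

\begin{proof}[Proof of Theorem \ref{exist}]
We construct closed sets $C_{-1}\supset C_0\supset\dots\supset C_4$, where $C_m$ is obtained from $C_{m-1}$ by discarding parameters of degree $m$ only. For the tower of $C_m$ we construct Borel maps $c\colon V_{j-1}\to\X_j$, for $j\le m$. Writing $E_j=U_j+cV_{j-1}$, we require the following.
\begin{enumerate}
\item The support of each generator $\rho$ of $V_{j-1}$ is cut into finitely many arcs $u$. The pairs $(\rho,u)$ correspond bijectively to the placed blocks $y$ of degree $j$, with $u=u_y$, and
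$$c(1_u\rho)=t_y+(\text{terms of smaller rank}).$$
\item $\partial c\rho-\rho\in E_{j-1}$.
\item Let $\X'$ be one of the complexes $\X^k$ of a tower obtained by discarding some (or no) parameters of degree greater than $m$. Then $\rho\in\X'$ if and only if $t_y\in\X'$, and in that case $c\rho\in\X'$.
\end{enumerate}
For $m=-1$ there is nothing to construct. Suppose that these conditions hold for some $m$.

\emph{Step 1: cycles.}
In degrees $j\le m$, define an endomorphism of \eqref{dec} which fixes $U$ and $V$, sends $\partial_0x$ to $\partial x$ for $x\in U$, and sends $t_y$ to $c(1_u\rho)$. It differs from the identity by a map which lowers rank. Since the ranks are well-ordered, it is invertible by a geometric series which is finite on each chain. So the inverse is Borel, and
$$\X_j=E_j\oplus\partial U_{j+1}\oplus V_j\qquad(j\le m).$$
By (2), $\partial$ induces an isomorphism $E_j\to\X_{j-1}/E_{j-1}$. Hence
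\begin{equation}\label{split}
\X_{j-1}=E_{j-1}\oplus\partial E_j,\qquad\partial|_{E_j}\text{ is injective}\qquad(j\le m).
\end{equation}
By (3), all of this restricts to each $\X'$.

Assume $m\le3$ and let $\rho$ be a generator of $V_m$. Write $\partial\rho=x+\partial x'$ with $x\in E_{m-1}$ and $x'\in E_m$. Then $\partial x=0$, so $x=0$. Thus $z_\rho=\rho-x'$ is a cycle. It depends on $\rho$ in a Borel way, and it belongs to every $\X'$ containing $\rho$.

\emph{Step 2: blocks.}
Let $l$ be the largest index with $\rho\in\X^l$. Consider the finite set of generators of $N$ which occur in $z_\rho$, or are reached from these by repeatedly passing to a term of the boundary. Let $n_0$ bound their times. Cut the support of $\rho$ at the jumps of their supports, at the jumps of all coefficients involved, and at the centres of the $n_0$-marks it contains. On each resulting arc $u$ we have $n(u)>n_0$ and
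$$1_uz_\rho=\sum_i m_i\,1_u\nu_i\otimes s_i,\qquad m_i\in\Z,$$
where the support of every $\nu_i$ contains $u$. Applying $\varepsilon$ gives $1_u\zeta$ for an $m$-cycle $\zeta$ in $K_u^l$.

Let $B\subset K^l_u$ be the subcomplex generated by $\zeta$, and take $(A,B)$ and $\hat a$ from Lemma \ref{types}. Form the datum of layer $l$ with this type, the path $p|_u$, and the given lifts. As ballast, list the projected hulls and the lifts of all generators $\nu\otimes s$ occurring in $\rho$ or $z_\rho$. Take the least generation in which this datum is defined. The datum is proper.

We have obtained a Borel map from the $G$-orbits of pairs $(\rho,u)$ to data, hence to their unique first codes. For each parameter space, use (B1) to identify the relevant set of orbits with a closed subset of $\NN$ on which this map is continuous. Take the orbit itself as the second code. The resulting graph is a closed set of parameters, with exactly one parameter for each orbit. Let $C_{m+1}$ be obtained by discarding all other parameters of degree $m+1$.

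\emph{Step 3: the map $c$.}
Let $y$ be the placed block belonging to $(\rho,u)$, and put $n=n(u)$. By the choice of cuts, the nonzero elements $1_u\nu$, with $\nu$ in the finite set of Step 2, span a free complex over $\Z$. It has two augmentation-preserving maps to $1_uN$, namely the inclusion and $e_u\varepsilon$. Both are carried by $\nu\mapsto1_uN_n(w(\nu))$. This carrier is acyclic by Lemma \ref{res}, because $w(\nu)\supset u$. So there is a chain homotopy $D$ between the two maps with the same carrier. Put
$$h=\sum_i m_i\,D(1_u\nu_i)\otimes s_i,\qquad c(1_u\rho)=e_u\otimes\hat a+h,$$
where $\hat a$ is taken in the block $y$. Then $\partial h=1_uz_\rho-e_u\otimes\zeta$. Hence $\partial c\rho=z_\rho$, which gives (2).

The terms of $c(1_u\rho)-t_y$ have time at most $n$, and their lifts are restrictions of paths in the datum of $y$. These lie in $Y^{l+1}$ or in earlier generations of layer $l$. So these terms have smaller rank than $t_y$.

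It remains to see which blocks survive in the tower of $C_{m+1}$, or in a smaller tower as in (3). If $t_y\in\X'$, then by (T) the ballast lies in that tower, so $\rho\in\X'$. Conversely, if $\rho\in\X'$, then $z_\rho\in\X'$ by Step 1. The whole datum then lies in that tower, and so does the block, by (T). In this case $c\rho\in\X'$ by its formula. This proves (3) and the bijection in (1) in degree $m+1$. In lower degrees, the conditions pass to the new tower by the previous instance of (3). The induction is complete.

Finally, consider the tower of $C_4$. There are no blocks of degree greater than $4$, and $V_j=0$ for $j>3$. So (1)--(3), and hence \eqref{split}, hold in all degrees and in every $\X^k$. Thus $\X^k=E\oplus\partial E$ with $\partial$ injective on $E$. Every $\X^k$ is acyclic, and the tower is admissible.
\end{proof}

\section{Epilogue}

The example in \cite{KR} is homologically locally connected. The space $\Omega$ cannot be, since singular and \v{C}ech cohomology agree for compacta with that property \cite{Br}. We have not tried to optimize the numbers $8$ and $15$, and the following questions are not settled here.

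\begin{prb}
What is the least dimension of a weakly contractible Peano continuum of nontrivial shape?
\end{prb}

\begin{prb}
Which shapes are realized by weakly contractible finite-dimensional Peano continua without suspending? In particular, is the shape of $S^3$ realized?
\end{prb}

\begin{prb}
Must a weakly contractible two-dimensional Peano continuum be contractible?
\end{prb}

\begin{thebibliography}{99}
\bibitem{A} \emph{A three-dimensional noncontractible Peano continuum with trivial homotopy groups}, preprint, arXiv:2612.46141.
\bibitem{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, New York, 1997.
\bibitem{CM} G. Conner, M. Meilstrup, D. Repov\v{s}, A. Zastrow and M. \v{Z}eljko, \emph{On small homotopies of loops}, Topology Appl. 155 (2008), 1089--1097.
\bibitem{EK} K. Eda and K. Kawamura, \emph{The fundamental groups of one-dimensional spaces}, Topology Appl. 87 (1998), 163--172.
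\bibitem{En} R. Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.
\bibitem{FZ} H. Fischer and A. Zastrow, \emph{Generalized universal covering spaces and the shape group}, Fund. Math. 197 (2007), 167--196.
\bibitem{IKN} I. Izmestiev, S. Klee and I. Novik, \emph{Simplicial moves on balanced complexes}, Adv. Math. 320 (2017), 82--114.
\bibitem{KR} U. H. Karimov and D. Repov\v{s}, \emph{On noncontractible compacta with trivial homology and homotopy groups}, Proc. Amer. Math. Soc. 138 (2010), 1525--1531; arXiv:0910.0531.
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.
\bibitem{MS} S. Marde\v{s}i\'c and J. Segal, \emph{Shape Theory}, North-Holland, Amsterdam, 1982.
\bibitem{Mo} M. Morse, \emph{A special parameterization of curves}, Bull. Amer. Math. Soc. 42 (1936), 915--922.
\bibitem{Ta} A. Tarski, \emph{A lattice-theoretical fixpoint theorem and its applications}, Pacific J. Math. 5 (1955), 285--309.
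\end{thebibliography}

\end{document}
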